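\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[square,numbers]{natbib}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\RS}{\mathrm{RS}}

\begin{document}

\title{A Truthful Mechanism for Envy-Freeness up to Any Good\\ with a Constant Fraction of the Proportional Share}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a randomized mechanism without money for dividing indivisible goods among any number of agents with monotone valuations. For every outcome of its coin flips, telling the truth is a dominant strategy and the allocation is envy-free up to any good (EFX). The mechanism may leave goods unallocated, which is known to be unavoidable. Nevertheless, every agent with a subadditive valuation receives in expectation at least $1/11$ of her proportional share, and an additive agent who values each good little receives almost her entire share with high probability. The mechanism is a deferred-acceptance procedure in which agents compete for random pools of goods by asking for fewer of them. It runs in polynomial time for additive valuations. We also show that a constant loss is necessary: already for two additive agents, no truthful-in-expectation mechanism with EFX outcomes guarantees more than $26/27$ of the proportional share.
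\end{abstract}

\section{Introduction}

Can indivisible goods be divided with almost no envy when the agents may lie about their values? The two standard targets are envy-freeness up to one good (EF1) and the stronger envy-freeness up to any good (EFX)~\citep{CKMPSW19}. No deterministic truthful mechanism that allocates all goods achieves EF1, even for two additive agents~\citep{ABCM17}. This led \citet{ABFLLR24} to give up truthfulness and ask for fairness at pure Nash equilibria instead. They obtained EFX for two agents. For more agents the main candidate was Round-Robin, but \citet{AABFLR26} recently showed that its equilibria need not be EF1: the factor guaranteed at all equilibria lies between $1/2$ and $2/3$. For submodular valuations, Round-Robin may have no pure equilibrium at all~\citep{ABLLR25}.

The other way around the impossibility is to randomize. \citet{BT24} give mechanisms for additive agents that are truthful in expectation and whose outcomes are EF1 for two agents, and envy-free up to $O(\sqrt n)$ goods for $n$ agents. They also prove that no such mechanism can be EFX if it allocates all goods. Recent truthful-in-expectation mechanisms approximate the maximin share in every outcome~\citep{BFM26,MTW26}, but they concern shares and not realized envy. Truthfulness has been combined with EFX on restricted domains, such as matroid rank valuations~\citep{BEF21}.

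We show that dominant strategies and exact EFX can be had together, for any number of agents, if some goods may stay unallocated. Partial allocations are the usual setting for EFX even without incentives~\citep{CGH19,CKMS21}, and the difficulty is to avoid throwing away most of the value. Letting each agent pick a single good is truthful and EFX, but it gives a vanishing fraction of the proportional share as the number of goods grows. Giving all goods to a random agent is truthful and proportional in expectation, but it is not even EF1. Our mechanism is truthful, is always EFX, and loses only a constant factor of the proportional share.

\subsection{Our contributions}

We start with a family of deterministic mechanisms. The goods are arranged in nested pools before any report is read. Each agent asks for the right to take a number of goods of her choice from one pool, and in a conflict the more modest request wins. We show that no agent gains by lying, and that no coalition can make all its members gain (Proposition~\ref{prop:sp}). We also show that the outcome is EFX (Proposition~\ref{prop:efx}). Both statements hold for arbitrary monotone valuations.

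Our main result (Theorem~\ref{thm:main}) is that, when the pools are random, every subadditive agent obtains in expectation at least $1/11$ of her proportional share. The fairness and share guarantees of a truthful agent hold whatever the others report. Corollary~\ref{cor:whp} gives guarantees that hold with high probability; in particular, the fraction tends to $1$ for additive agents as the goods become small. We are not aware of an earlier published truthful mechanism for three or more unrestricted additive agents that combines even EF1 with a constant fraction of the proportional share. Without incentives, a lottery over partial EFX allocations giving subadditive agents half of this share is known~\citep{KPVVY25}.

Lastly, Theorem~\ref{thm:upper} shows that the fraction cannot exceed $26/27$, even for two additive agents and under the weaker requirement of truthfulness in expectation. We do not settle whether a truthful-in-expectation mechanism can be EF1 while allocating \emph{all} goods to three or more agents.

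Several ingredients come from earlier work. Discarding resources in place of charging payments is the idea behind the mechanisms of \citet{CGG13} for divisible goods. Trimming the bundles of a fixed partition until they can be matched to the agents is how \citet{CGH19} obtain EFX without incentives, and minimal envied subsets play a similar role in~\citep{CKMS21}. Our procedure is a form of deferred acceptance with contracts~\citep{GS62,KC82,HM05}, and Proposition~\ref{prop:sp} is an instance of the group strategyproofness of such procedures~\citep{DF81,DG85,HK09}; we include a direct proof. The contribution here is a system of contracts under which deferred acceptance yields EFX and retains a constant fraction of every agent's share.

\section{Setting}\label{sec:setting}

There is a set $N=\{1,\dots,n\}$ of $n\ge2$ agents and a set $M$ of $m$ indivisible goods. Agent $i$ has a \emph{monotone} valuation $v_i:2^M\to\mathbb{R}_{\ge0}$, meaning that $v_i(\emptyset)=0$ and $v_i(S)\le v_i(T)$ for $S\subseteq T$. We write $v_i(g)$ for $v_i(\{g\})$. The valuation is \emph{subadditive} if $v_i(S\cup T)\le v_i(S)+v_i(T)$ for all $S,T$, and \emph{additive} if $v_i(S)=\sum_{g\in S}v_i(g)$ for all $S$. An \emph{allocation} $(A_1,\dots,A_n)$ is a tuple of pairwise disjoint subsets of $M$. Their union need not be $M$.

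\begin{definition}[EFX and EF1]
An allocation is \emph{EFX for agent $i$} if, for every agent $j$ and every $g\in A_j$,
\[
v_i(A_i)\ge v_i(A_j\setminus\{g\}).
\]
It is \emph{EF1 for agent $i$} if, for every $j$ with $A_j\neq\emptyset$, this holds for at least one $g\in A_j$. It is EFX (EF1) if it is EFX (EF1) for all agents.
\end{definition}

This is the strong version of EFX, in which the removed good may be worthless to agent $i$.

\begin{definition}[Shares]
The \emph{proportional share} of agent $i$ is $v_i(M)/n$. Her \emph{random share} $\RS_i$ is the expected value of her bundle when each good is given independently to a uniformly random agent.
\end{definition}

In this random allocation the $n$ bundles are identically distributed and cover $M$. Hence $\RS_i\ge v_i(M)/n$ if $v_i$ is subadditive, with equality if it is additive.

\paragraph{Truthful mechanisms.}
A deterministic mechanism maps reported monotone valuations to an allocation. A randomized mechanism is a distribution over deterministic ones.

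\begin{definition}[Truthfulness]
A deterministic mechanism is \emph{truthful} if no agent can increase her true value by misreporting, whatever the other reports are. It is \emph{weakly group strategyproof} if, whatever the reports outside a nonempty coalition are, no joint misreport of the coalition strictly increases the true value of each of its members. A randomized mechanism has either property \emph{universally} if every deterministic mechanism in its support has it. It is \emph{truthful in expectation} if no agent can increase her expected true value by misreporting.
\end{definition}

Our positive results have the strongest of these properties, so the coins may be made public before the agents report. Our negative result assumes only truthfulness in expectation.

\section{Competing for pools of goods is truthful and EFX}\label{sec:core}

A \emph{hierarchy} is a rooted forest whose leaves are the goods. We call its nodes \emph{pools}, and use the same letter for a pool and for the set of goods below it. A node and its only child are still different pools. A \emph{priority order} is a bijection $\sigma:N\to\{1,\dots,n\}$, where smaller numbers are better. Throughout this section we fix a hierarchy and a priority order, independently of the reports.

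\begin{definition}[Claims]
A \emph{claim} of agent $i$ is a triple $(i,P,t)$, where $P$ is a pool and $1\le t\le|P|$. Its \emph{value} is
\[
w_i(P,t)=\max\{v_i(S): S\subseteq P,\ |S|=t\}.
\]
The claim $(i,P,t)$ \emph{beats} the claim $(j,Q,s)$ if
\begin{itemize}
\item $P$ is a proper descendant of $Q$, or
\item $P=Q$ and $t<s$, or
\item $P=Q$, $t=s$ and $\sigma(i)<\sigma(j)$.
\end{itemize}
Two claims are \emph{comparable} if one of them beats the other.
\end{definition}

\paragraph{The mechanism.}
For each agent, list all her claims in nonincreasing order of value according to her report, breaking ties by a fixed order. Claims are submitted one at a time and are never withdrawn. A submitted claim is \emph{standing} if no submitted claim beats it, and \emph{defeated} otherwise.
\begin{enumerate}
\item While some agent has no standing claim and has not exhausted her list, the first such agent submits the next claim on her list.
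\item An agent $i$ who ends with a standing claim $(i,P,t)$ receives a best set of $t$ goods of $P$ according to her report, with ties broken by a fixed order. An agent with no standing claim receives nothing.
\end{enumerate}

For an example, take two pools $P=\{a,b,c\}$ and $Q=\{d,e\}$ above the leaves, and two agents with $\sigma(1)=1$ who share the additive valuation
\[
\begin{array}{c|ccccc}
&a&b&c&d&e\\ \hline
v&4&3&1&3&2
\end{array}
\]
Both agents first claim all of $P$, and agent~1 prevails. Agent~2 then claims two goods of $P$, which defeats agent~1, who answers with the same request and prevails again. Now agent~2 prefers all of $Q$ to one good of $P$, and the process stops with $A_1=\{a,b\}$ and $A_2=\{d,e\}$. This allocation is EFX, and it would not be if agent~1 had kept $c$.

The first lemma collects the facts about executions that we need. In particular, it shows that the output is an allocation.

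\begin{lemma}\label{lem:basic}
The following hold for all reports.
\begin{enumerate}
\item[(a)] Two distinct claims that are beaten by the same claim are comparable.
\item[(b)] At every moment, each agent has at most one standing claim, and it is the last one she submitted. The pools of distinct standing claims are disjoint.
\item[(c)] At every moment, each defeated claim is beaten by a standing claim.
\item[(d)] If agent $i$ reports truthfully and receives $A_i$, then there is a moment at which she has no standing claim and all her claims of value greater than $v_i(A_i)$ have been submitted and defeated.
\end{enumerate}
\end{lemma}

\begin{proof}
By definition, two distinct claims are comparable exactly when their pools are equal or one is an ancestor of the other. All claims beaten by $(i,P,t)$ have their pools on the path from $P$ to a root, which gives (a).

A defeated claim stays defeated, and an agent submits a claim only when she has no standing one. This gives the first part of (b). Distinct standing claims are not comparable, so their pools are disjoint.

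The relation ``beats'' is transitive and irreflexive. Starting from a defeated claim and repeatedly moving to a submitted claim that beats the current one, we must therefore stop at a standing claim. By transitivity it beats the claim we started from, which gives (c).

For (d), suppose first that agent $i$ ends with a standing claim. Its value is $v_i(A_i)$, so all claims of greater value precede it on her list, and we take the moment just before she submits it. If she ends with no standing claim, then she has exhausted her list, and we take the end of the execution.
\end{proof}

An agent who skips a doomed claim spares a rival, and she might hope to be spared in return. The next proposition shows that this never pays. By Lemma~\ref{lem:basic}(a), a single claim cannot beat two claims that could stand together. So keeping $k$ agents away from a better outcome takes $k$ standing claims, and we show that these would have to belong to only $k-1$ agents.

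\begin{proposition}\label{prop:sp}
For every hierarchy and priority order, the mechanism is weakly group strategyproof for monotone valuations.
\end{proposition}

\begin{proof}
Suppose that every member of a nonempty coalition $C$ strictly gains from a joint misreport. We may treat the reports of the agents outside $C$ as their true valuations. We compare the truthful execution with the deviating one. Let $x_i$ and $x_i'$ be the final standing claims of agent $i$ in these two executions. We write $\bot$ if there is no such claim, and regard $\bot$ as an additional last entry of every list. Define
\[
W=\{i\in N:\ x_i'\text{ precedes }x_i\text{ on the truthful list of agent }i\}.
\]

We have $C\subseteq W$. Indeed, a member $i$ of $C$ obtains positive value in the deviating execution, so $x_i'\ne\bot$. The true value of the claim $x'_i$ is at least the true value of the bundle she gets from it. This exceeds the value of her truthful bundle, which is the value of $x_i$, or zero if $x_i=\bot$.

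Consequently, an agent $j\notin W$ has the same list in both executions, and she advances at least as far along it in the deviating one. That is,
\begin{equation}\label{eq:outside}
\text{if $j\notin W$ submits a claim in the truthful execution, she also submits it in the deviating one.}
\end{equation}

Now consider the truthful execution. For each $i\in W$, the claim $x_i'$ precedes $x_i$, so it is eventually submitted and defeated. Stop at the first step after which this has happened for all $i\in W$, and let $i^*\in W$ be an agent for whom it happened in this very step. Either $x'_{i^*}$ has just been submitted, or it was standing until another agent's submission in this step. In both cases it is the last claim submitted by $i^*$, so $i^*$ has no standing claim at this moment.

By Lemma~\ref{lem:basic}(c), for each $i\in W$ there is a claim $z_i$ that is standing at this moment and beats $x_i'$. The claims $x'_i$ are all standing at the end of the deviating execution, so no two of them are comparable. By Lemma~\ref{lem:basic}(a), the claims $z_i$ are therefore distinct. Moreover, each $z_i$ belongs to an agent of $W$. Otherwise, by~\eqref{eq:outside}, it would be submitted in the deviating execution and would defeat $x_i'$ there.

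We have found $|W|$ distinct standing claims that belong to agents of $W\setminus\{i^*\}$. This contradicts Lemma~\ref{lem:basic}(b).
\end{proof}

Fairness comes from the rule that asking for one good fewer always wins.

\begin{proposition}\label{prop:efx}
If agent $i$ has a monotone valuation and reports it truthfully, then the allocation is EFX for her, whatever the other agents report. Moreover, $v_i(A_i)\ge v_i(g)$ for every unallocated good $g$.
\end{proposition}

\begin{proof}
Let $j\ne i$ and $g\in A_j$, and let $(j,P,t)$ be the final standing claim of agent $j$. If $t=1$, then $A_j\setminus\{g\}$ is empty and there is nothing to prove. If $t\ge2$, then the claim $(i,P,t-1)$ beats $(j,P,t)$, so it was never submitted. By Lemma~\ref{lem:basic}(d),
\[
v_i(A_i)\ge w_i(P,t-1)\ge v_i(A_j\setminus\{g\}).
\]

Next, suppose that $v_i(g)>v_i(A_i)$ for some good $g$. Then agent $i$ submitted her claim on the leaf $g$. A claim on a leaf can only be beaten by a claim on the same leaf. Hence some claim on this leaf is standing at the end, and $g$ is allocated.
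\end{proof}

\section{Share guarantees for subadditive valuations}\label{sec:shares}

It remains to choose the hierarchy so that the agents keep enough value. Every good draws a label from $\{1,\dots,2n\}$, independently and uniformly at random. The goods with label $\ell$ form the \emph{small pool} $Q_\ell$, which is the parent of their leaves. For $1\le k\le n$, the \emph{large pool} $Q_{2k-1}\cup Q_{2k}$ is a root with children $Q_{2k-1}$ and $Q_{2k}$. Empty pools are omitted from the forest. The \emph{random pool mechanism} runs the mechanism of Section~\ref{sec:core} with this hierarchy and a uniformly random priority order.

\begin{theorem}\label{thm:main}
For any numbers of agents and goods, the random pool mechanism is universally weakly group strategyproof for monotone valuations, and in particular universally truthful. If agent $i$ reports truthfully, then, whatever the other agents report:
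\begin{enumerate}
\item[(i)] every outcome is EFX for agent $i$, and she values her bundle at least as much as any single unallocated good;
\item[(ii)] if $v_i$ is subadditive, then
\[
\E[v_i(A_i)]\ \ge\ \frac{\RS_i}{11}\ \ge\ \frac1{11}\cdot\frac{v_i(M)}{n}.
\]
\end{enumerate}
For additive valuations the mechanism runs in polynomial time.
\end{theorem}

Only part (ii) needs new arguments, and we divide them into two propositions. The first bounds the value of an agent for any fixed outcome of the coins. The second averages these bounds. For the rest of this section, fix a truthful agent $i$. Let $b_1\ge b_2\ge\cdots\ge b_m$ be her values for the individual goods, and set $b_p=0$ for $p>m$.

\begin{proposition}\label{prop:value}
For every hierarchy, every priority order and all reports of the other agents, the following hold.
\begin{enumerate}
\item[(a)] If $\sigma(i)=p$, then $v_i(A_i)\ge b_p$.
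\item[(b)] If $P_1,\dots,P_n$ are pairwise disjoint pools, then $v_i(A_i)\ge\min_{1\le k\le n} v_i(P_k)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider the moment given by Lemma~\ref{lem:basic}(d). At this moment every claim of agent $i$ of value greater than $v_i(A_i)$ is beaten by a standing claim. All standing claims belong to other agents, and each agent has at most one.

If $b_p>v_i(A_i)$, then the claims of agent $i$ on $p$ different leaves are all beaten by standing claims. Each of these standing claims lies on the corresponding leaf and belongs to an agent $j$ with $\sigma(j)<p$. There are only $p-1$ such agents, a contradiction.

If $v_i(P_k)>v_i(A_i)$ for every $k$, then each claim $(i,P_k,|P_k|)$ is beaten by a standing claim on $P_k$ or on a descendant of $P_k$. As the pools $P_k$ are disjoint, these are $n$ distinct standing claims. There are only $n-1$ other agents, again a contradiction.
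\end{proof}

Part (b) says that the other agents can spoil at most $n-1$ of the $2n$ small pools for agent $i$. This is useful only if a typical small pool is valuable to her, which fails when her value is concentrated on a few goods. Those goods are exactly the ones covered by part (a). So we let $H$ consist of her $\min\{m,n-1\}$ individually most valuable goods, and define
\[
L=M\setminus H,\qquad b=b_n,\qquad \mu=\E[v_i(Q_1\cap L)].
\]
Every good of $L$ is worth at most $b$ to her. Also, $v_i(A_i)\ge b$ in every outcome, by Proposition~\ref{prop:value}(a).

\begin{proposition}\label{prop:mean}
If $v_i$ is subadditive, then $\E[v_i(A_i)]\ge\mu/5$.
\end{proposition}

The proof needs a lower bound on the probability that a small pool is valuable. We obtain it by a stopping argument in the style of \citet{HJ74}.

\begin{lemma}\label{lem:tail}
Suppose that $v_i$ is subadditive. For $\theta\ge0$, let $\pi(\theta)=\Pr[v_i(Q_1\cap L)>\theta]$. Then
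\[
\mu\le\theta+\pi(\theta)\,(\mu+b).
\]
\end{lemma}

\begin{proof}
Write $L=\{g_1,\dots,g_k\}$ and $R=Q_1\cap L$. Each good of $L$ belongs to $R$ independently of the others. Let $E_t$ be the event that $t$ is the smallest index with $v_i(R\cap\{g_1,\dots,g_t\})>\theta$. The events $E_1,\dots,E_k$ are disjoint, and by monotonicity their union is the event $v_i(R)>\theta$. On $E_t$, subadditivity gives
\begin{align*}
v_i(R)&\le v_i(R\cap\{g_1,\dots,g_{t-1}\})+v_i(g_t)+v_i(R\cap\{g_{t+1},\dots,g_k\})\\
&\le\theta+b+v_i(R\cap\{g_{t+1},\dots,g_k\}).
\end{align*}
The last term is independent of $E_t$, and by monotonicity its expectation is at most $\mu$. If none of the events occurs, then $v_i(R)\le\theta$. Taking expectations yields
\[
\mu\le\theta+\sum_{t=1}^k\Pr[E_t]\,(b+\mu)=\theta+\pi(\theta)\,(\mu+b).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mean}]
If $\mu\le3b$, then $v_i(A_i)\ge b\ge\mu/3$ in every outcome. So assume that $\mu>3b$.

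For $\theta\ge0$, let $Z_\theta$ be the number of labels $\ell$ with $v_i(Q_\ell\cap L)>\theta$. If $Z_\theta\ge n$, then there are $n$ disjoint pools of value greater than $\theta$, and Proposition~\ref{prop:value}(b) gives $v_i(A_i)>\theta$. Since $Z_\theta\le 2n$, we have
\[
2n\,\pi(\theta)=\E[Z_\theta]\le n+n\Pr[Z_\theta\ge n].
\]
Together with Lemma~\ref{lem:tail}, this implies
\[
\Pr[v_i(A_i)>\theta]\ \ge\ 2\pi(\theta)-1\ \ge\ \frac{\mu-b-2\theta}{\mu+b}.
\]
For $\theta<b$ the probability on the left equals $1$. As $(\mu-b)/2>b$, integration gives
\begin{align*}
\E[v_i(A_i)]&\ge b+\int_b^{(\mu-b)/2}\frac{\mu-b-2\theta}{\mu+b}\,d\theta
= b+\frac{(\mu-3b)^2}{4(\mu+b)}\\
&=\frac{\mu}{5}+\frac{(\mu-7b)^2+16b^2}{20(\mu+b)}\ \ge\ \frac\mu5.\qedhere
\end{align*}
\end{proof}

The theorem follows by putting the four propositions together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The hierarchy and the priority order do not depend on the reports. Hence Propositions~\ref{prop:sp} and~\ref{prop:efx} apply to every outcome of the coins, which proves the incentive property and part (i).

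For part (ii), let $U=\E[v_i(A_i)]$. The position $\sigma(i)$ is uniform on $\{1,\dots,n\}$, so Proposition~\ref{prop:value}(a) gives $U\ge(b_1+\dots+b_n)/n$. The set $Q_1\cup Q_2$ contains each good independently with probability $1/n$, so its expected value is $\RS_i$. By subadditivity and Proposition~\ref{prop:mean},
\begin{align*}
\RS_i&\le\E[v_i((Q_1\cup Q_2)\cap H)]+\E[v_i(Q_1\cap L)]+\E[v_i(Q_2\cap L)]\\
&\le\frac{b_1+\dots+b_{n-1}}{n}+2\mu\ \le\ U+10\,U.
\end{align*}

Each good lies in three pools, so each agent has $3m$ claims and there are at most $3nm$ submissions. For an additive valuation, the value of a claim and a best bundle for it are found by sorting.
\end{proof}

The agents also do well in most individual outcomes. Recall that the \emph{1-out-of-$2n$ maximin share} of agent $i$ is the largest $\tau$ such that $M$ can be partitioned into $2n$ bundles that are each worth at least $\tau$ to her.

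\begin{corollary}\label{cor:whp}
In the random pool mechanism, the following hold for a truthful agent $i$, whatever the other agents report.
\begin{enumerate}
\item[(a)] If $v_i$ is subadditive, then $v_i(A_i)\ge v_i(L)/(14n)$ with probability at least $1-e^{-n/4}$. If $v_i$ is additive, this amount is at least $1/14$ of her 1-out-of-$2n$ maximin share.
\item[(b)] If $v_i$ is additive and nonzero, and $0<\varepsilon<1$, then $v_i(A_i)\ge(1-\varepsilon)\,v_i(M)/n$ with probability at least
\[
1-n\exp\Big(-\frac{\varepsilon^2\,v_i(M)}{2n\,b_1}\Big).
\]
\end{enumerate}
\end{corollary}

\begin{proof}
(a) The $2n$ sets $Q_\ell\cap L$ are identically distributed and cover $L$, so $\mu\ge v_i(L)/(2n)$. It is therefore enough to show that $v_i(A_i)\ge\mu/7$ with the stated probability. This always holds if $b\ge\mu/7$. Otherwise take $\theta=\mu/7$. Lemma~\ref{lem:tail} gives $\pi(\theta)\ge3/4$, and thus $\E[Z_\theta]\ge3n/2$.

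We use three facts from~\citep{DR98}. When balls are thrown independently into bins, the indicators of the events ``ball $g$ lands in bin $\ell$'' are negatively associated. Nondecreasing functions of disjoint sets of negatively associated variables are negatively associated. Finally, Hoeffding's inequality holds for sums of negatively associated variables with values in $[0,1]$. Since $v_i$ is monotone, $Z_\theta$ is such a sum with $2n$ terms, and so
\[
\Pr[Z_\theta\le n]\le\exp\big(-2(n/2)^2/(2n)\big)=e^{-n/4}.
\]
Outside this event we have $v_i(A_i)>\theta$, by Proposition~\ref{prop:value}(b).

If $M$ is partitioned into $2n$ bundles of value at least $\tau$, then at least $n+1$ of them avoid $H$. For an additive valuation this gives $v_i(L)\ge n\tau$.

(b) The value of a large pool is a sum of independent variables in $[0,b_1]$, and its mean is $v_i(M)/n$. By the Chernoff bound, it is below $(1-\varepsilon)v_i(M)/n$ with probability at most $\exp(-\varepsilon^2v_i(M)/(2nb_1))$. The claim follows from a union bound over the $n$ large pools and Proposition~\ref{prop:value}(b).
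\end{proof}

For instance, suppose that all agents are additive and truthful, and that no agent values a single good at more than an $\varepsilon^2/(6n\ln n)$ fraction of her total value. Then the outcome is always EFX, and with probability at least $1-1/n$ every agent receives a $1-\varepsilon$ fraction of her proportional share.

\paragraph{Value queries.}
For any monotone valuation, an agent only needs to communicate a ranking of her $3m$ claims and her final choice of goods. Computing the best $t$ goods of a pool may, however, be hard for her. If EF1 suffices, this step can be avoided.

\begin{corollary}\label{cor:queries}
There is a universally weakly group strategyproof mechanism for monotone valuations that runs in polynomial time and asks each agent at most $3m$ value queries. Every outcome is EF1 for each truthful agent, and Theorem~\ref{thm:main}(ii) and Corollary~\ref{cor:whp} hold for it.
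\end{corollary}

\begin{proof}
Fix an order of the goods, and let the claim $(i,P,t)$ stand for the first $t$ goods of $P$, both in the definition of its value and in the final allocation. The proofs of Lemma~\ref{lem:basic} and Proposition~\ref{prop:sp} are unchanged. The proof of Proposition~\ref{prop:value} uses only claims with $t=|P|$, whose values are the same as before, so all share guarantees remain valid. The proof of Proposition~\ref{prop:efx} gives $v_i(A_i)\ge v_i(A_j\setminus\{g\})$ when $g$ is the last good of $A_j$.
\end{proof}

\begin{remark}
The bound in Theorem~\ref{thm:main}(ii) also holds at every Nash equilibrium, pure or mixed, because an agent can always deviate to the truth. The EFX guarantee is for agents who play their dominant strategy, and an agent can give it up. In the example of Section~\ref{sec:core}, agent~2 gets the same bundle if she claims $Q$ immediately, but then agent~1 keeps all of $P$.
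\end{remark}

\section{An upper bound of \texorpdfstring{$26/27$}{26/27} for two agents}\label{sec:upper}

The impossibility result of \citet{BT24} shows that goods must sometimes be discarded. We now show that this must cost the agents a constant fraction of their shares.

The construction has one large good and many small goods, which act as money. If little is to be wasted, EFX forces the large good to go to the agent who values it more, even when the two values are very close. Each agent can exploit this. The agent with the higher value can report just above the other and win the good cheaply. The agent with the lower value can report just below the other and be generously compensated. There are not enough small goods to deter both lies, for the same reason that efficient truthful mechanisms cannot balance their budgets~\citep{GL79}.

\begin{theorem}\label{thm:upper}
For every $\alpha>26/27$ there is a number of goods for which no mechanism for two agents with strictly positive additive valuations is truthful in expectation, always returns a (possibly partial) EFX allocation, and gives each agent at least $\alpha$ times her proportional share in expectation.
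\end{theorem}

\begin{proof}
We may assume that $\alpha\le1$. Let $K\ge4$ be an integer. There is a good $h$ and there are $3K$ \emph{small} goods, each worth $1$ to both agents. We denote a profile by the pair $(V_1,V_2)$ of the agents' values for $h$, and call $v_1(A_1)+v_2(A_2)$ the \emph{welfare}. Suppose that a mechanism as in the statement exists for these goods.

We first show that, if $V_1=V_2+3$ and an EFX allocation gives $h$ to agent~2, then its welfare is at most $2V_2+1$. Let agents~1 and~2 hold $t$ and $s$ small goods, respectively. The EFX condition of agent~2 gives $t\le V_2+s+1$. If $s\ge1$, then removing a small good from $A_2$ in the EFX condition of agent~1 gives $t\ge V_1+s-1=V_2+s+2$, which is impossible. So $s=0$ and $t\le V_2+1$, as needed.\medskip

Consider the profile $(K+3,K)$, and let $x$ be the probability that agent~1 receives $h$. The welfare is at most $4K+3$ when she does. When she does not, it is at most $\max\{3K,2K+1\}=3K$. Both proportional shares are at least $2K$, so $4\alpha K\le3K+x(K+3)$, that is,
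\begin{equation}\label{eq:x}
x\ge(4\alpha-3)\,\frac{K}{K+3}.
\end{equation}

Next consider the profile $(2K,2K-3)$, and let $y$ be the probability that agent~2 receives $h$. The welfare is always at most $5K$, and it is at most $4K$ when she receives $h$. The proportional shares add up to $5K-3/2$, so $5\alpha K-3/2\le5K-yK$, that is,
\begin{equation}\label{eq:y}
y\le5(1-\alpha)+\frac{3}{2K}.
\end{equation}

Finally consider the profile $(2K,K)$, and let $u_1,u_2$ be the expected values of the agents. If agent~1 reports $K+3$, she obtains her lottery from the first profile. It is worth at least $2\alpha K$ under that report, and her true value for $h$ is higher by $K-3$. If agent~2 reports $2K-3$, she obtains her lottery from the second profile. It is worth at least $\alpha(5K-3)/2$ under that report, and her true value for $h$ is lower by $K-3$. Truthfulness in expectation gives
\[
u_1\ge2\alpha K+(K-3)\,x,\qquad u_2\ge\frac{\alpha(5K-3)}{2}-(K-3)\,y.
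\]
On the other hand, $u_1+u_2\le5K$. Substituting~\eqref{eq:x} and~\eqref{eq:y} and dividing by $K$, we obtain
\[
2\alpha+(4\alpha-3)+\frac{5\alpha}{2}-5(1-\alpha)\le5+O(1/K).
\]
This reads $27\alpha/2\le13+O(1/K)$, which is false for large $K$ because $\alpha>26/27$.
\end{proof}

\section{Discussion and open problems}\label{sec:discussion}

Let $\alpha_{\mathrm{UT}}$ be the supremum of the fractions of the proportional share that a universally truthful mechanism with EFX outcomes can guarantee in expectation, for every number of additive agents. Let $\alpha_{\mathrm{TIE}}$ be the same quantity for mechanisms that are truthful in expectation. Theorems~\ref{thm:main} and~\ref{thm:upper} give
\[
\frac1{11}\le\alpha_{\mathrm{UT}}\le\alpha_{\mathrm{TIE}}\le\frac{26}{27}.
\]
We do not expect either bound to be tight. The upper bound uses two agents and one large good, and Corollary~\ref{cor:whp}(b) shows that the loss vanishes when all goods are small. It would be interesting to know whether it also vanishes, for all additive instances, as the number of agents grows.

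Our guarantee is measured against shares and does not imply approximate Pareto optimality. If the agents want disjoint large sets of goods, each of them may receive only about a $1/n$ fraction of what she wants, because a pool serves one agent at a time. Without incentives, partial EFX allocations can retain half of the optimal Nash welfare for additive valuations~\citep{CGH19}. Can a truthful EFX mechanism retain a constant fraction of it? A related question is whether EFX can be added to the truthful-in-expectation mechanisms that give a constant fraction of the maximin share in every outcome~\citep{MTW26}.

The last question concerns the unallocated goods. They cannot be avoided for EFX. For EF1 they cannot be avoided by universally truthful mechanisms, already with two agents~\citep{ABCM17}. Whether truthfulness in expectation allows an EF1 allocation of all goods among three or more additive agents remains open~\citep{BT24}.

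\begin{thebibliography}{99}

\bibitem[Amanatidis et~al.(2017)]{ABCM17}
G.~Amanatidis, G.~Birmpas, G.~Christodoulou, and E.~Markakis.
Truthful allocation mechanisms without payments: Characterization and implications on fairness.
In \emph{ACM Conference on Economics and Computation (EC)}, 2017.

\bibitem[Amanatidis et~al.(2024)]{ABFLLR24}
G.~Amanatidis, G.~Birmpas, F.~Fusco, P.~Lazos, S.~Leonardi, and R.~Reiffenh\"auser.
Allocating indivisible goods to strategic agents: Pure Nash equilibria and fairness.
\emph{Mathematics of Operations Research}, 49(4):2425--2445, 2024.

\bibitem[Amanatidis et~al.(2025)]{ABLLR25}
G.~Amanatidis, G.~Birmpas, P.~Lazos, S.~Leonardi, and R.~Reiffenh\"auser.
Round-Robin beyond additive agents: Existence and fairness of approximate equilibria.
\emph{Mathematics of Operations Research}, 50(4):2717--2737, 2025.

\bibitem[Amanatidis et~al.(2026)]{AABFLR26}
G.~Amanatidis, H.~Aziz, G.~Birmpas, F.~Fusco, S.~Leonardi, and R.~Reiffenh\"auser.
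Revisiting the fairness of pure Nash equilibria of Round-Robin.
arXiv:2610.23686, 2026.

\bibitem[Babaioff et~al.(2021)]{BEF21}
M.~Babaioff, T.~Ezra, and U.~Feige.
Fair and truthful mechanisms for dichotomous valuations.
In \emph{AAAI Conference on Artificial Intelligence}, 2021.

\bibitem[Babaioff et~al.(2026)]{BFM26}
M.~Babaioff, U.~Feige, and N.~Manaker Morag.
Truthful-in-expectation mechanisms for MMS approximation.
arXiv:2604.27211, 2026.

\bibitem[Bu and Tao(2024)]{BT24}
X.~Bu and B.~Tao.
Truthful and almost envy-free mechanism of allocating indivisible goods: the power of randomness.
arXiv:2407.13634, 2024.

\bibitem[Caragiannis et~al.(2019a)]{CGH19}
I.~Caragiannis, N.~Gravin, and X.~Huang.
Envy-freeness up to any item with high Nash welfare: The virtue of donating items.
In \emph{ACM Conference on Economics and Computation (EC)}, pages 527--545, 2019.

\bibitem[Caragiannis et~al.(2019b)]{CKMPSW19}
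I.~Caragiannis, D.~Kurokawa, H.~Moulin, A.~D. Procaccia, N.~Shah, and J.~Wang.
The unreasonable fairness of maximum Nash welfare.
\emph{ACM Transactions on Economics and Computation}, 7(3):12:1--12:32, 2019.

\bibitem[Chaudhury et~al.(2021)]{CKMS21}
B.~R. Chaudhury, T.~Kavitha, K.~Mehlhorn, and A.~Sgouritsa.
A little charity guarantees almost envy-freeness.
\emph{SIAM Journal on Computing}, 50(4), 2021.

\bibitem[Cole et~al.(2013)]{CGG13}
R.~Cole, V.~Gkatzelis, and G.~Goel.
Mechanism design for fair division: Allocating divisible items without payments.
In \emph{ACM Conference on Electronic Commerce (EC)}, 2013.

\bibitem[Demange and Gale(1985)]{DG85}
G.~Demange and D.~Gale.
The strategy structure of two-sided matching markets.
\emph{Econometrica}, 53(4), 1985.

\bibitem[Dubhashi and Ranjan(1998)]{DR98}
D.~Dubhashi and D.~Ranjan.
Balls and bins: A study in negative dependence.
\emph{Random Structures \& Algorithms}, 13(2), 1998.

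\bibitem[Dubins and Freedman(1981)]{DF81}
L.~E. Dubins and D.~A. Freedman.
Machiavelli and the Gale--Shapley algorithm.
\emph{American Mathematical Monthly}, 88(7), 1981.

\bibitem[Gale and Shapley(1962)]{GS62}
D.~Gale and L.~S. Shapley.
College admissions and the stability of marriage.
\emph{American Mathematical Monthly}, 69(1), 1962.

\bibitem[Green and Laffont(1979)]{GL79}
J.~R. Green and J.-J. Laffont.
\emph{Incentives in Public Decision-Making}.
North-Holland, 1979.

\bibitem[Hatfield and Kojima(2009)]{HK09}
J.~W. Hatfield and F.~Kojima.
Group incentive compatibility for matching with contracts.
\emph{Games and Economic Behavior}, 67(2), 2009.

\bibitem[Hatfield and Milgrom(2005)]{HM05}
J.~W. Hatfield and P.~R. Milgrom.
Matching with contracts.
\emph{American Economic Review}, 95(4), 2005.

\bibitem[Hoffmann-J{\o}rgensen(1974)]{HJ74}
J.~Hoffmann-J{\o}rgensen.
Sums of independent Banach space valued random variables.
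\emph{Studia Mathematica}, 52, 1974.

\bibitem[Kavitha et~al.(2025)]{KPVVY25}
T.~Kavitha, S.~Panchapakesan, R.~Vaish, V.~Viswanathan, and J.~Yadav.
Best-of-both-worlds guarantees with fairer endings.
arXiv preprint, 2025.

\bibitem[Kelso and Crawford(1982)]{KC82}
A.~S. Kelso and V.~P. Crawford.
Job matching, coalition formation, and gross substitutes.
\emph{Econometrica}, 50(6), 1982.

\bibitem[Ma et~al.(2026)]{MTW26}
M.~Ma, B.~Tao, and F.~Wang.
Truthful-in-expectation mechanism with constant maximin-share guarantee.
arXiv:2609.35670, 2026.

\end{thebibliography}

\end{document}
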